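\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\LL{\mathcal L}
\def\QQ{\mathcal Q}
\def\mm{\mathsf m}
\def\Div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[The Landau--de Gennes system]
{The Landau--de Gennes system with singular potential and unequal
elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
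We study the three-dimensional Landau--de Gennes energy with the singular
potential of Ball and Majumdar and unequal elastic constants. We prove that
all equilibria, and in particular all minimizers, are smooth and separated
from the singularities of the potential if $-7/5\le (L_2+L_3)/L_1\le14$.
This answers Ball's question on strict physicality in that range. For all
larger ratios, we show that the separation can fail only at perfectly
ordered states. We also treat a small cubic elastic term and the gradient
flow. Finally, an example shows that the separation is false for general
elliptic systems with convex singular potentials.
\end{abstract}

\maketitle

\section{Introduction}

The Landau--de Gennes free energy
\begin{equation}\label{0.E}
E(Q)=\int_\Omega\Big(\frac{L_1}2|\nabla Q|^2+\frac{L_2}2|\Div Q|^2
+\frac{L_3}2\partial_kQ_{ij}\partial_jQ_{ik}+\psi(Q)-\frac\kappa2|Q|^2\Big)dx
\end{equation}
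describes a nematic liquid crystal which fills a domain
$\Omega\subset\R^3$. Here, $L_1>0$, $L_2$ and $L_3$ are elastic constants
and $\kappa$ measures the molecular interactions. The order parameter $Q$
takes values in the space $S_0$ of symmetric traceless $3\times3$ matrices.
It is the normalized second moment of the distribution $\rho$ of the
molecular orientations,
\begin{equation}\label{0.mom}
Q=\int_{S^2}\Big(p\otimes p-\frac13I\Big)\rho(p)\,dp,\qquad \rho\ge0,\quad
\int_{S^2}\rho\,dp=1,
\end{equation}
so that its eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$ have a physical
meaning only in the interval $(-\frac13,\frac23)$. Polynomial bulk potentials
ignore this constraint. Ball and Majumdar \cite{BM}, following \cite{KKLS},
therefore proposed the potential
\begin{equation}\label{0.BM}
\psi(Q):=\min\Big\{\int_{S^2}\rho\ln(4\pi\rho)\,dp:\ \rho\text{ satisfies
\eqref{0.mom}}\Big\},
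\end{equation}
which is convex and blows up logarithmically as $\lambda_1(Q)\to-\frac13$.

A finite energy enforces the constraint almost everywhere only. One says
that $Q$ is {\it strictly physical} if, at least locally,
\begin{equation}\label{0.phys}
\lambda_1(Q(x))\ge-\frac13+\delta,\qquad\delta>0 .
\end{equation}
Once \eqref{0.phys} is known, a minimizer is a smooth solution of the
Euler--Lagrange system. In the one-constant case $L_2=L_3=0$, this property
follows from the maximum principle, as shown by Ball and Majumdar (see
\cite{B1}, \cite{B2}; see also \cite{W} for a related flow). Ball raised the
question of whether minimizers remain strictly physical for unequal elastic
constants, see \cite{B1} and \cite{B2}. The second and third terms in
\eqref{0.E} differ by a null Lagrangian, so that the relevant parameter is
$$
\ell:=\frac{L_2+L_3}{L_1}.
$$
The Euler--Lagrange system is strongly elliptic if and only if
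$\ell>-\frac32$. For $\ell\ne0$, its equations are coupled in the leading
order and the maximum principle is lost.

In two space dimensions, the problem has been studied by Bauman and Phillips
\cite{BP}, who proved, in particular, the strict physicality for quadratic
elastic energies. Less is known in three dimensions. Evans, Kneuss and Tran
\cite{EKT} proved, for a large class of energies, that minimizers are smooth
outside a closed set of measure zero. The closest work is that of Geng and
Tong \cite{GT}. They obtained higher interior regularity, partial boundary
regularity and bounds on the dimension of the contact set
$\{\lambda_1(Q)=-\frac13\}$, which they showed to be empty for potentials
with a sufficiently strong power singularity. For the gradient flow, Liu, Lu
and Xu \cite{LLX} estimated the size of the contact set and obtained the
separation after a sufficiently long time. As far as we know, for the
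potential \eqref{0.BM} in three dimensions, \eqref{0.phys} has not been
established for any $\ell\ne0$.

In this paper, we prove \eqref{0.phys} for all equilibria of \eqref{0.E},
with no smallness assumption on the data, provided that
\begin{equation}\label{0.range}
-\frac75\le\ell\le14
\end{equation}
(see Theorem \ref{Th.main} and Corollary \ref{Cor.eq}). The separation holds
up to the boundary for smooth and strictly physical Dirichlet data. The ratio
of the splay and twist constants of the associated Oseen--Frank energy is
$K_1/K_2=1+\ell/2$. Thus, ellipticity means $K_1/K_2>0.25$, while
\eqref{0.range} reads $0.3\le K_1/K_2\le8$. For common thermotropic nematics,
this ratio is about $2$.

Our starting point is an idea of Miranville and Zelik \cite{MZ}, who studied
the Cahn--Hilliard equation with a singular nonlinearity $f=F'$ and dynamic
boundary conditions. They estimate regular approximations of the problem by
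means of two multipliers which are insensitive to the size of $f$. For
tangential second derivatives, the singular term has a sign, by monotonicity,
and this already gives H\"older continuity up to the boundary. For the normal
first derivative, the singular term is an exact derivative, and this bounds
the integral of $F(u)$ over the boundary. If $F$ blows up, the singular values
are then reached on a negligible part of the boundary only, and the
variational solution is a usual one.

We carry out this argument with the boundary replaced by a single point. To
this end, we use the sum of two multipliers of the above types,
\begin{equation}\label{0.mult}
-\Div\Big(\frac{\nabla Q}{|x|}\Big)-\frac{\partial_rQ}{|x|^2}
=-\frac{\Delta Q}{|x|}.
\end{equation}
The singular term now controls the value $\psi(Q(0))$ itself, and the whole
difficulty is moved to the linear part of the system. We prove that this part
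is positive under condition \eqref{0.range}. Weighted inequalities of this
kind go back to Cordes \cite{C}, Koshelev \cite{K} and Maz'ya (see \cite{LM}
for the Lam\'e system). This part of the proof applies to every convex
potential which blows up at the boundary of its domain, however slowly.

We do not settle the question for all $\ell>-\frac32$, and we prove the
following outside the range \eqref{0.range}. For every $\ell>-\frac32$, the
contact set has zero length and, for Dirichlet data as above, does not
approach the boundary. For every $\ell>14$, a second argument, based on the
positivity of an explicit kernel, shows that contact is possible only at the
perfectly ordered states $Q=n\otimes n-\frac13I$. Whether such points occur,
and what happens for $-\frac32<\ell<-\frac75$, remain open. Example
\ref{Ex} shows that ellipticity and convexity alone cannot decide these cases.

The paper is divided as follows. Section \ref{s1} contains the uniform
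estimates for the approximate problems. In Section \ref{s2}, we pass to the
limit and obtain the variational solutions. The separation results are proved
in Section \ref{s3}, where we also allow for a small cubic elastic term.
Section \ref{s4} deals with the gradient flow. The weighted inequality and the
example are given in the Appendix.

\section{Regular approximations and uniform estimates}\label{s1}

We rescale $x$ so that $L_1=1$ and assume throughout that $\ell>-\frac32$. We
write $A:B=\tr(AB^T)$ and $(\Div Q)_i=\partial_jQ_{ij}$, and denote by
$[\,\cdot\,]^\circ$ the orthogonal projection onto $S_0$. In a bounded open
set $\Omega\subset\R^3$, we consider the problem
\begin{equation}\label{1.main}
\begin{cases}
\LL Q+f(Q)=G,\quad \LL Q:=-\Delta Q-\ell\,[\nabla\Div Q]^\circ,\\
Q-Q_b\in H^1_0(\Omega),
\end{cases}
\end{equation}
where $f:=D\psi$ and $G\in L^2(\Omega)$. The potential satisfies
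\beg{equation}\label{1.psi}
\begin{cases}
1.\ \ \QQ\subset S_0\text{ is bounded, open and convex, and }0\in\QQ,\\
2.\ \ \psi\in C^\infty(\QQ)\text{ is convex and }\psi\ge\psi(0)=0,\\
3.\ \ \psi(A)\to\infty\text{ as }A\to\partial\QQ,\text{ and }\psi=\infty
\text{ outside }\QQ.
\end{cases}
\end{equation}
These assumptions hold for \eqref{0.BM}, with $\QQ=\{\lambda_1>-\frac13\}$,
see \cite{BM} and \cite{FRSZ}. We always assume that $Q_b\in H^1(\Omega)$ and
$\psi(Q_b)\in L^1(\Omega)$. For the results up to the boundary, we require in
addition that
\begin{equation}\label{1.reg}
\Omega\text{ is of class }C^\infty,\qquad Q_b\in C^\infty(\bar\Omega,\QQ).
\end{equation}
Whenever \eqref{1.reg} is assumed, the constants may depend on $Q_b$.

The operator $\LL$ is associated with the form
$$
a(Q,R):=\int_\Omega(\partial_kQ:\partial_kR+\ell\,\Div Q\cdot\Div R)\,dx .
$$
Its symbol is $|\xi|^2(1+\ell\,\mm(\xi/|\xi|))$, where
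$$
\mm(\theta)A:=[A\theta\otimes\theta]^\circ,\qquad
\mm(\theta)A:B=A\theta\cdot B\theta,\qquad\theta\in S^2 .
$$
The matrices with $A\theta=0$, the matrices $\theta\otimes e+e\otimes\theta$
with $e\perp\theta$, and the matrix $[\theta\otimes\theta]^\circ$ are
eigenvectors of $\mm(\theta)$. This gives
\begin{equation}\label{1.eig}
\text{the eigenvalues }0,\ \tfrac12,\ \tfrac23,\text{ with multiplicities }
2,\ 2,\ 1 .
\end{equation}
By the Plancherel theorem,
\begin{equation}\label{1.coer}
a(W,W)\ge c_\ell\|\nabla W\|^2_{L^2},\quad W\in H^1_0(\Omega),\qquad
c_\ell:=\min\{1,1+\tfrac23\ell\}>0 .
\end{equation}

We approximate $\psi$ by
$$
\psi_N(A):=\min_{B\in S_0}\Big(\psi(B)+\frac N2|A-B|^2\Big),\qquad
f_N:=D\psi_N .
$$
Recall (see \cite{Br}) that $\psi_N$ is convex, $0\le\psi_N\uparrow\psi$,
$f_N$ is monotone and globally Lipschitz continuous, and $f_N\to f$ locally
uniformly in $\QQ$. Since $\psi_N\ge\psi_M$ for $N\ge M$,
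\begin{equation}\label{1.lsc}
A_N\to A\quad\Longrightarrow\quad\psi(A)\le\liminf_{N\to\infty}\psi_N(A_N).
\end{equation}
Let $Q_N$ be the unique solution of
\begin{equation}\label{1.N}
\LL Q_N+f_N(Q_N)=G,\qquad Q_N-Q_b\in H^1_0(\Omega).
\end{equation}
By the linear elliptic theory, $Q_N\in H^2_{loc}(\Omega)$, and
$Q_N\in H^2(\Omega)$ if \eqref{1.reg} holds. Moreover,
$Q_N\in W^{2,q}_{loc}(\Omega)$ if $G\in L^q(\Omega)$, $2<q<\infty$. We set
$$
\mathcal N:=1+\|Q_b\|^2_{H^1}+\|\psi(Q_b)\|_{L^1}+\|G\|^2_{L^2}
$$
and begin with the energy estimate.

\begin{lemma}\label{Lem.en}
There is a constant $C$, independent of $N$ and $G$, such that
\begin{equation}\label{1.en}
\|Q_N\|^2_{H^1(\Omega)}+\|\psi_N(Q_N)\|_{L^1(\Omega)}\le C\mathcal N .
\end{equation}
If \eqref{1.reg} holds, then also
$\|f_N(Q_N)\|_{L^1(\Omega)}\le C\mathcal N$.
\end{lemma}

\begin{proof}
We multiply \eqref{1.N} by $Q_N-Q_b$ and use \eqref{1.coer}, together with
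\begin{equation}\label{1.conv}
f_N(A):(A-B)\ge\psi_N(A)-\psi(B).
\end{equation}
The choice $B=Q_b(x)$ gives \eqref{1.en}. If \eqref{1.reg} holds, then $\psi$
is bounded on a closed $\delta$-neighborhood of $Q_b(\bar\Omega)$. Taking
$B=Q_b+\delta f_N(Q_N)/|f_N(Q_N)|$ at the points where $f_N(Q_N)\ne0$, we find
$f_N(Q_N):(Q_N-Q_b)\ge\delta|f_N(Q_N)|-C$. This gives the second assertion.
\end{proof}

The next lemma follows the proof of \cite[Theorem 6.1]{MZ}.

\begin{lemma}\label{Lem.H}
For every $\Omega'\Subset\Omega$,
\begin{equation}\label{1.H2}
\|Q_N\|^2_{H^2(\Omega')}+\|f_N(Q_N)\|^2_{L^2(\Omega')}\le
C_{\Omega'}\mathcal N .
\end{equation}
If \eqref{1.reg} holds, then also
\begin{equation}\label{1.hol}
\|Q_N\|^2_{C^{1/4}(\bar\Omega)}\le C\mathcal N .
\end{equation}
The constants are independent of $N$ and $G$.
\end{lemma}

\begin{proof}
Assume first \eqref{1.reg}. Let $X$ be a smooth vector field which is tangent
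to $\partial\Omega$. We regard it as a differential operator, with adjoint
$X^*=-X-\Div X$. If $W$ is smooth and vanishes on $\partial\Omega$, then so
does $XW$, and
$$
(\LL W,X^*XW)=a(XW,XW)+([X,\LL]W,XW).
$$
The commutator has order two and maps $H^1$ into $H^{-1}$. Therefore,
\begin{equation}\label{1.X}
(\LL W,X^*XW)\ge c\|XW\|_{H^1}^2-C\|W\|^2_{H^1}.
\end{equation}
By density, this holds for all $W\in H^2\cap H^1_0$.

We now multiply \eqref{1.N} by $X^*XW$, where $W:=Q_N-Q_b$. Since $f_N$ is
monotone and $X$ is tangent to the boundary,
\begin{align*}
(f_N(Q_N),X^*XW)&=(Xf_N(Q_N),XQ_N)-(f_N(Q_N),X^*XQ_b)\\
&\ge-C\|f_N(Q_N)\|_{L^1}.
\end{align*}
Using \eqref{1.X} and Lemma \ref{Lem.en}, we obtain
\begin{equation}\label{1.tan}
\|XW\|^2_{H^1}\le C\mathcal N.
\end{equation}
If $X$ has compact support in $\Omega$, the same computation applies to
$W=Q_N$ and does not need \eqref{1.reg}. This bounds the first term in
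\eqref{1.H2}, and the equation then bounds the second one.

Finally, we localize $Q_N-Q_b$ near a boundary point and flatten the boundary.
By \eqref{1.tan}, the resulting function $v$ is bounded by $C\mathcal N^{1/2}$ in
$$
L^2(\R_+,H^2(\R^2))\cap H^1(\R_+,H^1(\R^2))\subset
L^\infty(\R_+,H^{3/2})\cap C^{1/2}(\R_+,H^1).
$$
By interpolation, $v$ satisfies the same bound in
$C^{1/4}(\R_+,H^{5/4}(\R^2))$. Since $H^{5/4}(\R^2)\subset C^{1/4}(\R^2)$,
estimate \eqref{1.hol} follows.
\end{proof}

We now come to the pointwise estimate of the potential. For a fixed point
$x_0$, we denote by $B_s$ the ball of radius $s$ centered at $x_0$ and set
$$
\langle U,V\rangle_w:=\int_{\R^3}\frac{U:V}{|x-x_0|}\,dx,\qquad
\|U\|_w^2:=\langle U,U\rangle_w .
$$
The weight $|x-x_0|^{-1}$ belongs to the Muckenhoupt class $A_2$. Hence, the
Riesz transforms and the maximal operator are bounded in this norm, see
\cite[Chapter V]{St}. Under condition \eqref{0.range}, we thus have
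\begin{equation}\label{1.w}
\|\nabla^2Z\|_w\le C\|\Delta Z\|_w,\qquad
\langle\LL Z,-\Delta Z\rangle_w\ge c\|\Delta Z\|_w^2,\quad c>0,
\end{equation}
where the second inequality is Theorem \ref{Th.A} of the Appendix. By density,
\eqref{1.w} holds for all compactly supported $Z\in W^{2,q}(\R^3,S_0)$, $q>3$.

\begin{theorem}\label{Th.point}
Assume \eqref{0.range}. Let $r\le1$ and $q>3$, and let $Q\in W^{2,q}(B_{2r})$
solve $\LL Q+f_N(Q)=G$. Then, for $r\le s<t\le2r$,
\begin{multline}\label{1.point}
\psi_N(Q(x_0))+\int_{B_s}\frac{|\nabla^2Q|^2}{|x-x_0|}\,dx\le
C_0\int_{B_t}\frac{|G|^2}{|x-x_0|}\,dx\\
+\frac{C_r}{(t-s)^4}\big(\|Q\|^2_{H^1(B_{2r})}+\|\psi_N(Q)\|_{L^1(B_{2r})}\big),
\end{multline}
where $C_0$ depends only on $\ell$, and $C_r$ only on $\ell$ and $r$.
\end{theorem}

\begin{proof}
Let $x_0=0$. Take $\eta\in C_0^\infty(B_t)$ such that $0\le\eta\le1$, $\eta=1$
on $B_s$ and $|\nabla^j\eta|\le C(t-s)^{-j}$, $j=1,2$. We multiply the equation
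by $-\eta^2|x|^{-1}\Delta Q$.

Consider first the nonlinear term. The function $\varphi:=\psi_N(Q)$ is
nonnegative and belongs to $W^{2,q}$, because $Q\in C^1$ and $f_N$ is Lipschitz
continuous. By monotonicity,
$$
\Delta\varphi=f_N(Q):\Delta Q+\partial_k(f_N(Q)):\partial_kQ\ge f_N(Q):\Delta Q .
$$
Moreover, $-\Delta(\eta^2/|x|)$ is the sum of $4\pi\delta_0$ and of a function
bounded by $C_r(t-s)^{-2}$. Consequently,
\begin{equation}\label{1.non}
-\int f_N(Q):\Delta Q\,\frac{\eta^2}{|x|}\,dx\ge
4\pi\varphi(0)-\frac{C_r}{(t-s)^2}\|\varphi\|_{L^1(B_{2r})}.
\end{equation}

For the linear term, we set $Z:=\eta Q$. The commutators $\eta\Delta Q-\Delta Z$
and $\eta\LL Q-\LL Z$ vanish on $B_r$, so that their weighted norms do not exceed
$K:=C_r(t-s)^{-2}\|Q\|_{H^1(B_{2r})}$. By \eqref{1.w},
$$
\langle\eta\LL Q,-\eta\Delta Q\rangle_w\ge
c\|\Delta Z\|^2_w-CK\|\Delta Z\|_w-K^2 .
$$
The term containing $G$ is at most $\|\eta G\|_w(\|\Delta Z\|_w+K)$. Adding
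these estimates to \eqref{1.non} and using Young's inequality and the first
inequality in \eqref{1.w}, we arrive at \eqref{1.point}.
\end{proof}

\section{The singular problem: variational solutions and their
continuity}\label{s2}

Since $f$ is not defined on $\partial\QQ$, we understand \eqref{1.main} as a
variational inequality, as in \cite{Br} and \cite{MZ}.

\begin{definition}\label{Def}
A function $Q\in Q_b+H^1_0(\Omega)$ is a {\it variational solution} of
\eqref{1.main} if $\psi(Q)\in L^1(\Omega)$ and
\begin{equation}\label{2.var}
a(Q,R-Q)+\int_\Omega(\psi(R)-\psi(Q))\,dx\ge(G,R-Q)
\end{equation}
for all $R\in Q_b+H^1_0(\Omega)$. If this holds with $G=\kappa Q$, we call $Q$
an {\it equilibrium}.
\end{definition}

Every local minimizer of \eqref{0.E} in the $H^1$-topology is an equilibrium,
with $Q_b=Q$, whatever boundary conditions are imposed. Indeed, it suffices to
compare $Q$ with $Q+t(R-Q)$, $t\to0^+$, and to use the convexity of $\psi$ and
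the identity
$$
\int_\Omega\partial_kQ_{ij}\partial_jW_{ik}\,dx=\int_\Omega\Div Q\cdot\Div W\,dx,
\qquad W\in H^1_0(\Omega).
$$
Note also that a variational solution remains one, with $Q_b=Q$, on every open
subset of $\Omega$.

\begin{theorem}\label{Th.ex}
Problem \eqref{1.main} has a unique variational solution $Q$, and $Q_N\to Q$
locally uniformly in $\Omega$. Estimates \eqref{1.en} and \eqref{1.H2} hold with
$Q$, $\psi$ and $f$ in place of $Q_N$, $\psi_N$ and $f_N$, and
$\LL Q+f(Q)=G$ almost everywhere. Under assumption \eqref{1.reg}, $Q$ also
satisfies \eqref{1.hol}.
\end{theorem}

\begin{proof}
Inequality \eqref{2.var} says that $Q$ minimizes
$$
J(R):=\frac12a(R,R)+\int_\Omega\psi(R)\,dx-(G,R)
$$
on $Q_b+H^1_0$. By \eqref{1.coer}, $J$ is strictly convex there, which gives
the uniqueness. The function $Q_N$ minimizes the analogous functional
$J_N\le J$. By Lemmas \ref{Lem.en} and \ref{Lem.H}, a subsequence converges to
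some $Q$, weakly in $H^1(\Omega)$ and $H^2_{loc}(\Omega)$, and locally
uniformly. By \eqref{1.lsc} and the Fatou lemma,
$J(Q)\le\liminf J_N(Q_N)\le J(R)$ for all $R$. Thus, $Q$ is the variational
solution and the whole sequence converges. As $\psi(Q)\in L^1$, we have
$Q(x)\in\QQ$ almost everywhere. Hence, $f_N(Q_N)\to f(Q)$ almost everywhere
and, by \eqref{1.H2}, weakly in $L^2_{loc}$. We can now pass to the limit in the
equation and in the estimates.
\end{proof}

In particular, $Q$ is continuous and the {\it contact set}
$$
\Sigma:=\{x\in\Omega:\ Q(x)\in\partial\QQ\}
$$
is closed in $\Omega$. By the linear theory, an equilibrium is of class
$C^\infty$ in $\Omega\setminus\Sigma$.

\begin{corollary}\label{Cor.bd}
Assume \eqref{1.reg}. Then there is $\delta>0$, which depends on $G$ only
through an upper bound for $\|G\|_{L^2}$, such that
$$
\dist(Q(x),\partial\QQ)\ge\delta\quad\text{if}\quad
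\dist(x,\partial\Omega)\le\delta .
$$
In particular, $f(Q)\in L^2(\Omega)$.
\end{corollary}

Indeed, $Q=Q_b$ on $\partial\Omega$, the set $Q_b(\partial\Omega)$ is compact
in $\QQ$, and \eqref{1.hol} controls the modulus of continuity of $Q$. The last
assertion then follows from \eqref{1.H2}.

\section{Strict physicality and the contact set}\label{s3}

We can now prove the main result of the paper.

\begin{theorem}\label{Th.main}
Assume \eqref{0.range} and \eqref{1.psi}. Let $Q$ be the variational solution of
\eqref{1.main} with $G\in L^q(\Omega)$, $3<q<\infty$. Then $\Sigma$ is empty
and, for every $\Omega'\Subset\Omega$,
\begin{equation}\label{3.main}
\sup_{\Omega'}\psi(Q)\le C(1+\|G\|^2_{L^q}),
\end{equation}
where $C$ is independent of $G$ and $Q_b$. If \eqref{1.reg} holds, then
\begin{equation}\label{3.sep}
\dist(Q(x),\partial\QQ)\ge\delta>0,\qquad x\in\bar\Omega,
\end{equation}
where $\delta$ depends on $G$ only through an upper bound for $\|G\|_{L^q}$.
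\end{theorem}

\begin{proof}
We apply Theorem \ref{Th.point} to $Q_N$ at an arbitrary point
$x_0\in\Omega'$, with $s=r$, $t=2r$ and $2r<\dist(\Omega',\partial\Omega)$.
Since $q>3$, the weighted integral of $|G|^2$ is at most $C\|G\|^2_{L^q}$.
Together with \eqref{1.en}, this gives
$$
\psi_N(Q_N(x_0))\le C(\mathcal N+\|G\|^2_{L^q}).
$$
By Theorem \ref{Th.ex} and \eqref{1.lsc}, the same bound holds for
$\psi(Q(x_0))$. Thus, $\Sigma=\varnothing$.

To remove the dependence on $Q_b$, we multiply the equation by $\eta^2Q$, where
$\eta\in C_0^\infty(\Omega)$. We have $f(Q):Q\ge\psi(Q)$, $|Q|\le C$ and
$$
a(Q,\eta^2Q)=a(\eta Q,\eta Q)-\int_\Omega(|\nabla\eta|^2|Q|^2+
\ell\,|Q\nabla\eta|^2)\,dx .
$$
Hence, for $\Omega'\Subset\Omega''\Subset\Omega$,
$$
\|Q\|^2_{H^1(\Omega'')}+\|\psi(Q)\|_{L^1(\Omega'')}\le C(1+\|G\|_{L^1}).
$$
Using the first part of the proof in $\Omega''$, with $Q_b=Q$, we obtain
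\eqref{3.main}. Finally, the sublevel sets of $\psi$ are compact in $\QQ$, so
that \eqref{3.sep} follows from \eqref{3.main} and Corollary \ref{Cor.bd}.
\end{proof}

For an equilibrium, $G=\kappa Q$ is bounded by a fixed constant. Theorem
\ref{Th.main} and the linear elliptic theory thus give the following answer to
Ball's question.

\begin{corollary}\label{Cor.eq}
Let $\psi$ be the potential \eqref{0.BM} and assume \eqref{0.range}. Then every
equilibrium, and in particular every local minimizer of \eqref{0.E}, belongs to
$C^\infty(\Omega)$. It satisfies \eqref{0.phys} on each $\Omega'\Subset\Omega$,
with $\delta$ depending only on $\ell$, $\kappa$, $\Omega$ and $\Omega'$. Under
assumption \eqref{1.reg}, it belongs to $C^\infty(\bar\Omega)$ and satisfies
\eqref{0.phys} on $\bar\Omega$.
\end{corollary}

The model of \cite{BM} also contains a cubic elastic term,
$$
E_4(Q):=E(Q)+\frac{L_4}2\int_\Omega Q_{jk}\,\partial_jQ:\partial_kQ\,dx .
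$$
Estimate \eqref{1.point} is stable enough to cover small values of $L_4$.

\begin{theorem}\label{Th.cubic}
Assume \eqref{0.range} and \eqref{1.psi}. There is $\eb>0$, depending only on
$\ell$ and $\QQ$, with the following property. If $|L_4|\le\eb$, then every
minimizer $Q$ of $E_4$ on $Q_b+H^1_0(\Omega)$ is continuous in $\Omega$ and its
contact set is empty.
\end{theorem}

\begin{proof}
Let $\Theta\in C_0^\infty(S_0,S_0)$ be equal to the identity on $\QQ$. In this
proof, $Q_N$ denotes a minimizer on $Q_b+H^1_0$ of
\begin{multline*}
\frac12a(R,R)+\int_\Omega\Big(\frac{L_4}2\Theta_{jk}(R)\,\partial_jR:\partial_kR\\
+\psi_N(R)-\frac\kappa2|\Theta(R)|^2+\arctan|R-Q|^2\Big)dx .
\end{multline*}
We may add a null Lagrangian so as to make the integrand of $a$ pointwise
positive. Indeed, the quadratic form in \eqref{0.E} with $L_1=1$ is positive if
$-1<L_3<2$ and $1+\frac53L_2+\frac16L_3>0$, see \cite{LMT}, and this holds for
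$L_2=\ell-L_3$ and $L_3$ close to $-1$. Thus, for small $\eb$, the functional is
coercive and weakly lower semicontinuous, and the $Q_N$ are bounded in $H^1$,
with $\psi_N(Q_N)$ bounded in $L^1$. Any weak limit point $\tilde Q$ satisfies
$E_4(\tilde Q)+\int\arctan|\tilde Q-Q|^2\le E_4(Q)$. Hence,
$Q_N\rightharpoonup Q$.

We first obtain a uniform H\"older estimate. Let $B_t\subset\Omega$ and let $R$
minimize $\frac12a(R,R)+\int\psi_N(R)$ on $Q_N+H^1_0(B_t)$. The minimality of
both functions and \eqref{1.coer} give
$$
\int_{B_t}|\nabla(Q_N-R)|^2\le C\eb\int_{B_t}(|\nabla Q_N|^2+|\nabla R|^2)
+C_\kappa t^3 .
$$
We differentiate the equation for $R$ and multiply by $\eta^2\partial_kR$, with
a cut-off function $\eta$. Monotonicity and the Sobolev inequality yield
$\|\nabla R\|_{L^6(B_{t/2})}\le Ct^{-1}\|\nabla R\|_{L^2(B_t)}$. By H\"older's
inequality, we conclude that
$$
\int_{B_s}|\nabla Q_N|^2\le C\Big(\frac{s^2}{t^2}+\eb\Big)
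\int_{B_t}|\nabla Q_N|^2+C_\kappa t^3,\qquad s\le t,
$$
where $C$ depends only on $\ell$ and $\Theta$. For small $\eb$, Campanato's
iteration lemma \cite[Chapter III]{G} gives
$\int_{B_s}|\nabla Q_N|^2\le Cs^{3/2}$, locally uniformly in the center and
uniformly in $N$. Thus, the $Q_N$ are bounded in $C^{1/4}_{loc}(\Omega)$ and
converge to $Q$ locally uniformly.

Continuous weak solutions of strongly elliptic quasilinear systems with smooth
coefficients and a right-hand side of quadratic growth in the gradient are of
class $C^{1,\alpha}$, see \cite[Chapter VI]{G}. Therefore,
$Q_N\in W^{2,q}_{loc}$ for all $q<\infty$, and
$$
\LL Q_N+f_N(Q_N)=G_N,\qquad
|G_N|\le C\eb(|\nabla^2Q_N|+|\nabla Q_N|^2)+C_\kappa .
$$
Fix $x_0$ and $r\le1$ with $B_{2r}\Subset\Omega$, and set
$\Phi(s):=\int_{B_s}|x-x_0|^{-1}|\nabla^2Q_N|^2dx$. For large $N$, we have
$|Q_N|\le1+\sup_{A\in\QQ}|A|$ on $B_{2r}$.

Let $M$ be the maximal operator. The inequality
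$|\nabla Z|\le C(hM(\nabla^2Z)+h^{-1}\|Z\|_{L^\infty})$, valid for all $h>0$,
implies that
$$
\||\nabla Z|^2\|_w\le C\|Z\|_{L^\infty}\|\nabla^2Z\|_w.
$$
Given $r\le s<t\le2r$, we apply it to the product of $Q_N$ and a cut-off
function which equals one on $B_{(s+t)/2}$ and is supported in $B_t$. Then
\eqref{1.point}, with the radii $s$ and $(s+t)/2$, gives
$$
\psi_N(Q_N(x_0))+\Phi(s)\le C\eb^2\Phi(t)+C'(t-s)^{-4}.
$$
Here, $C$ depends only on $\ell$ and $\QQ$, and $C'$ is independent of $N$. We
fix $\eb$ so that $C\eb^2\le1/32$ and iterate along the radii $(2-2^{-j})r$,
$j\ge0$. As $\Phi(2r)<\infty$, this bounds $\psi_N(Q_N(x_0))$ uniformly in $N$.
By \eqref{1.lsc}, $\psi(Q(x_0))<\infty$.
\end{proof}

In the rest of this section, we return to $L_4=0$, drop condition
\eqref{0.range} and consider the potential \eqref{0.BM} only. We need a lower
bound on $f$. Sharp bounds are given in \cite{LXZ}, but the following one has a
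short proof.

\begin{lemma}\label{Lem.BM}
If $A\in\QQ$ and $d:=\lambda_1(A)+\frac13\le\frac16$, then $|f(A)|\ge1/(8d)$.
\end{lemma}

\begin{proof}
The minimizing density in \eqref{0.BM} is proportional to
$\exp(\Lambda p\cdot p)$, where $\Lambda=f(A)$, see \cite{BM} and \cite{FRSZ}.
By symmetry, $A$ is diagonal in an eigenbasis of $\Lambda$. Let $e$ be a vector
of this basis with $\int(p\cdot e)^2\rho\,dp=d$. The tangent field
$X(p):=(p\cdot e)(e-(p\cdot e)p)$ on $S^2$ has divergence $1-3(p\cdot e)^2$, and
$$
X\cdot\nabla\ln\rho=2(p\cdot e)^2(\Lambda e\cdot e-\Lambda p\cdot p).
$$
Integrating $\Div(\rho X)$ over $S^2$, we find $1-3d\le4|\Lambda|d$.
\end{proof}

\begin{proposition}\label{Prop.H1}
Let $\psi$ be the potential \eqref{0.BM}, $\ell>-\frac32$ and $G\in L^2(\Omega)$.
Then the one-dimensional Hausdorff measure of $\Sigma$ vanishes.
\end{proposition}

\begin{proof}
Let $x_0=0\in\Sigma$ and let $Q(0)e=-\frac13e$, $|e|=1$. The function
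$d:=Qe\cdot e+\frac13$ is nonnegative and vanishes at $0$. Set
$$
\omega(r)^2:=\frac1r\int_{B_r}(|\nabla^2Q|^2+|f(Q)|^2)\,dx .
$$
By the Sobolev and Poincar\'e inequalities, $|d(x)-b\cdot x|\le Cr\omega(r)$ on
$B_r$ for some $b\in\R^3$. Since $d\ge0$, we have $|b|\le C\omega(r)$ and, thus,
$d\le2Cr\omega(r)$ on $B_r$. For small $r$, Lemma \ref{Lem.BM} now gives
$\omega(r)^2\ge c\,\omega(r)^{-2}$. Hence, $\liminf_{r\to0}\omega(r)>0$. As the
integrand belongs to $L^1_{loc}$, the set of all such points has zero
one-dimensional measure, see \cite[Chapter IV]{G}.
\end{proof}

The next theorem applies, in particular, to all $\ell>14$.

\begin{theorem}\label{Th.large}
Let $\psi$ be the potential \eqref{0.BM}, $\ell>-\frac54$ and $G\in L^q(\Omega)$,
$q>3$. Then, at every point of $\Sigma$, the eigenvalues of $Q$ are
$-\frac13,-\frac13,\frac23$.
\end{theorem}

Its proof relies on the following representation, in which
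$|D|:=(-\Delta)^{1/2}$.

\begin{lemma}\label{Lem.ker}
Let $|e|=1$ and $A:=e\otimes e-\frac13I$. There is $k\in C^\infty(S^2,S_0)$ such
that, for all compactly supported $Z\in H^2(\R^3,S_0)$,
\begin{equation}\label{3.rep}
|D|(A:Z)(x)=\frac1{2\pi^2}\int_{\R^3}k\Big(\frac{x-y}{|x-y|}\Big):\LL Z(y)\,
\frac{dy}{|x-y|^2}
\end{equation}
almost everywhere. If $\ell>-\frac54$, then $k(\theta):A>0$ for all
$\theta\in S^2$.
\end{lemma}

\begin{proof}
Set $\alpha:=(1+\frac\ell2)^{-1}$ and $\beta:=(1+\frac23\ell)^{-1}$. A check on
the three eigenspaces \eqref{1.eig} shows that, for $B\in S_0$,
$$
A:(1+\ell\,\mm(\theta))^{-1}B=A:B-\ell\alpha\,A\theta\cdot B\theta
+\frac{\ell^2\alpha\beta}6(A\theta\cdot\theta)(B\theta\cdot\theta).
$$
We have $\Delta\ln|x|=|x|^{-2}$ and $\Delta^2(|x|^2\ln|x|)=6|x|^{-2}$. Hence, up
to the common factor $(2\pi^2)^{-1}$, the Fourier multipliers $|\xi|^{-1}$,
$\xi_i\xi_j|\xi|^{-3}$ and $\xi_i\xi_j\xi_k\xi_l|\xi|^{-5}$ have the kernels
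$$
|x|^{-2},\qquad\partial_i\partial_j\ln|x|,\qquad
\tfrac16\partial_i\partial_j\partial_k\partial_l(|x|^2\ln|x|).
$$
Let now $\theta:=x/|x|$ and $\sigma:=I-2\theta\otimes\theta$. Since $A$ and $B$
are traceless, differentiation gives
$$
\nabla^2\ln|x|=\frac\sigma{|x|^2},\qquad
A_{ij}B_{kl}\partial_i\partial_j\partial_k\partial_l(|x|^2\ln|x|)
=\frac{4\tr(A\sigma B\sigma)}{|x|^2}.
$$
This proves \eqref{3.rep} for smooth $Z$, and then by density, with
$$
k(\theta):B=A:B-\ell\alpha\tr(A\sigma B)+
\frac{\ell^2\alpha\beta}9\tr(A\sigma B\sigma).
$$
For $s:=(\theta\cdot e)^2$, we have $A:A=\frac23$,
$\tr(A\sigma A)=\frac49-\frac23s$ and $\tr(A\sigma A\sigma)=(1-2s)^2-\frac13$.
Therefore,
\begin{align*}
k(\theta):A&=\frac23\alpha\beta\Big(1+\frac\ell2+\ell s+\frac23\ell^2s^2\Big)\\
&=\frac23\alpha\beta\Big(\frac23\Big(\ell s+\frac34\Big)^2+
\frac12\Big(\ell+\frac54\Big)\Big),
\end{align*}
which is positive for $\ell>-\frac54$.
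\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.large}]
Assume that $0\in\Sigma$ and that $-\frac13$ is a simple eigenvalue of
$Q_0:=Q(0)$, with unit eigenvector $e$. Then $\partial\QQ$ is smooth near $Q_0$,
with inner normal $A=e\otimes e-\frac13I$ at this point. For each fixed
$R\in\QQ$ and all $B\in\QQ$ close enough to $Q_0$, convexity gives
$f(B):(R-B)\le\psi(R)-\psi(B)<0$. Thus, every limit point of $-f(B)/|f(B)|$ as
$B\to Q_0$ is an inner normal to $\QQ$ at $Q_0$, and so equals $A/|A|$.

We set $d:=A:(Q-Q_0)=Qe\cdot e+\frac13\ge0$. By the continuity of $Q$ and Lemmas
\ref{Lem.BM} and \ref{Lem.ker}, there are $r,c>0$ such that, almost everywhere
in $B_r\Subset\Omega$,
\begin{equation}\label{3.dir}
-k(\theta):f(Q)\ge c|f(Q)|\ \text{ for all }\theta\in S^2,\qquad
d\,|f(Q)|\ge\frac18 .
\end{equation}
Let $0\le\eta\in C_0^\infty(B_r)$ be equal to one near $0$, and set
$Z:=\eta(Q-Q_0)$ and $z:=A:Z=\eta d$. Since $Q\in H^2_{loc}$, we have
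$\LL Z=-\eta f(Q)+H$, where $H$ has compact support and belongs to
$L^{\min\{q,6\}}$. The convolution $|x|^{-2}*|H|$ is thus bounded, and
\eqref{3.rep} and \eqref{3.dir} give
\begin{equation}\label{3.half}
|D|z\ge cU-C,\qquad U:=|x|^{-2}*(\eta|f(Q)|).
\end{equation}

Let $\mathcal P_t(x):=\pi^{-2}t(t^2+|x|^2)^{-2}$ be the Poisson kernel and
$h(t):=\int\mathcal P_tz\,dx$. Then $h(0+)=z(0)=0$ and
$h'(t)=-\int\mathcal P_t|D|z\,dx$. By \eqref{3.half},
$$
\frac{h(t)}t+\frac ct\int_0^t\int_{\R^3}\mathcal P_\tau U\,dx\,d\tau\le C .
$$
Both $z$ and $U$ are nonnegative, and $U$ is lower semicontinuous. Letting
$t\to0$ and using the Fatou lemma, we find
$$
\int\frac{\eta d}{|x|^4}\,dx<\infty,\qquad
U(0)=\int\frac{\eta|f(Q)|}{|x|^2}\,dx<\infty .
$$
The Cauchy--Schwarz inequality and the second inequality in \eqref{3.dir} now
imply that $\int\eta|x|^{-3}dx<\infty$. This is a contradiction.
\end{proof}

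\section{The gradient flow: instantaneous separation}\label{s4}

In this section, we assume \eqref{1.psi} and \eqref{1.reg} and consider
\begin{equation}\label{4.flow}
\Dt Q+\LL Q+f(Q)=\kappa Q,\qquad Q\big|_{\partial\Omega}=Q_b,\qquad
Q\big|_{t=0}=Q^0,
\end{equation}
where $Q^0:\Omega\to\bar\QQ$ is measurable. This is a linear perturbation of the
$L^2$-gradient flow of the convex functional $\frac12a(Q,Q)+\int\psi(Q)$ on
$Q_b+H^1_0$. By \cite[Chapter III]{Br}, it has a unique solution
$Q\in C([0,\infty),L^2(\Omega))$ such that $Q(t)$ is, for almost all $t$, the
variational solution of \eqref{1.main} with $G=\kappa Q(t)-\Dt Q(t)$, and
\begin{equation}\label{4.sm}
\int_0^Tt\,\|\Dt Q(t)\|^2_{L^2}\,dt\le C_T .
\end{equation}
Since $\QQ$ is bounded, $C_T$ is independent of $Q^0$. In order to apply Theorem
\ref{Th.main}, we need to control $\Dt Q$ in $L^q$ for some $q>3$. We use an
$L^q$-dissipativity inequality of the type studied in \cite{CM}.

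\begin{lemma}\label{Lem.q}
Let $-\frac25\le\ell\le14$. Then there is $q\in(3,6)$ such that
$a(V,|V|^{q-2}V)\ge0$ for all $V\in H^1_0(\Omega)\cap L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
At a point where $V\ne0$, we set $\hat V:=V/|V|$ and $y:=\nabla|V|$, and write
$\partial_kV=y_k\hat V+W_k$, where $W_k:\hat V=0$. Let $b:=\hat Vy$ and
$v:=\Div V$. By \eqref{1.eig}, $|b|^2\le\frac23|y|^2$. Moreover,
$v-b=\sum_kW_ke_k$ and $\sum_k|[\xi\otimes e_k]^\circ|^2=\frac53|\xi|^2$ for all
$\xi\in\R^3$, so that $|v-b|^2\le\frac53\sum_k|W_k|^2$. The integrand of
$a(V,|V|^{q-2}V)$, divided by $|V|^{q-2}$, equals
\begin{multline*}
(q-1)|y|^2+\sum_k|W_k|^2+\ell|v|^2+\ell(q-2)\,v\cdot b\\
\ge\frac32(q-1)|b|^2+\frac35|v-b|^2+\ell|v|^2+\ell(q-2)\,v\cdot b .
\end{multline*}
For $q=3$, the last form is positive definite if
$(\ell-\frac65)^2<\frac{72}5(\ell+\frac35)$. This holds at $\ell=-\frac25$ and
$\ell=14$, and hence in between. The form remains positive for $q$ close to $3$.
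\end{proof}

\begin{theorem}\label{Th.flow}
Let $-\frac25\le\ell\le14$. Then, for every $T>0$, there is $\delta_T>0$ such
that all solutions of \eqref{4.flow} satisfy
$$
\dist(Q(t,x),\partial\QQ)\ge\delta_T,\qquad t\ge T,\quad x\in\bar\Omega .
$$
\end{theorem}

\begin{proof}
Let $\tau:=T/3$, $0<h<1$ and $V(t):=(Q(t+h)-Q(t))/h$. By Corollary
\ref{Cor.bd}, $f(Q(t))\in L^2(\Omega)$ for almost all $t$. We can thus multiply
the equation for $V$ by $V$ and by $|V|^{q-2}V$. The monotonicity of $f$,
\eqref{1.coer} and Lemma \ref{Lem.q} give
$$
\frac12\frac d{dt}\|V\|^2_{L^2}+c_\ell\|\nabla V\|^2_{L^2}\le\kappa\|V\|^2_{L^2},
\qquad\frac1q\frac d{dt}\|V\|^q_{L^q}\le\kappa\|V\|^q_{L^q}.
$$
By \eqref{4.sm}, $V$ is bounded in $L^2([\tau,2\tau],L^2)$. The first inequality
then bounds $V$ in $L^2([2\tau,3\tau],H^1)$. As $H^1\subset L^q$, the second one
bounds $\|V(T)\|_{L^q}$. These bounds are independent of $h$ and $Q^0$. Shifting
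the time and letting $h\to0$, we obtain $\|\Dt Q(t)\|_{L^q}\le C_T$ for almost
all $t\ge T$. For such $t$, the assertion is \eqref{3.sep}. It extends to all
$t\ge T$, since $Q$ is continuous in $L^2$ and, by \eqref{1.hol}, bounded in
$C^{1/4}(\bar\Omega)$.
\end{proof}

\section{Appendix. A weighted inequality and an example}\label{sA}

We first prove the inequality used in Theorem \ref{Th.point}. Diagonalizing a
power weight by spherical harmonics and the Mellin transform is a classical
device, see, e.g., \cite{K} and \cite{Y}.

\begin{theorem}\label{Th.A}
There is $c>0$ such that, for all $\ell\in[-\frac75,14]$ and all
$Z\in C^\infty_0(\R^3,S_0)$,
$$
-\int_{\R^3}\frac{\LL Z:\Delta Z}{|x|}\,dx\ge
c\int_{\R^3}\frac{|\Delta Z|^2}{|x|}\,dx .
$$
\end{theorem}

\begin{proof}
{\it Step 1. Reduction to the sphere.} Let $\mathcal H$ be the complexification
of $L^2(S^2,S_0)$, with the normalized measure and the scalar product
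$\langle\cdot,\cdot\rangle$. For $g\in\mathcal H$, we denote by $g_j$ its
component whose entries are spherical harmonics of degree $j$. For
$F\in C_0^\infty(\R^3,S_0)$ and $\tau\in\R$, we set
$$
F^\flat(\tau,\theta):=\int_0^\infty r^{-i\tau}F(r\theta)\,dr,\qquad
F^\sharp(\tau,\theta):=\int_0^\infty r^{1+i\tau}\hat F(r\theta)\,dr,
$$
where $\hat F$ is the unitary Fourier transform. The Plancherel theorem in the
variable $\ln r$ gives
\begin{equation}\label{A.pl}
\int_{\R^3}\frac{F:H}{|x|}\,dx=2\int_\R\operatorname{Re}
\langle F^\flat(\tau),H^\flat(\tau)\rangle\,d\tau .
\end{equation}
We recall Bochner's formula (see \cite[Chapter IV]{SW}). If $Y$ is a spherical
harmonic of degree $j$ and $0<\operatorname{Re}\zeta<3$, then the Fourier
transform of $|x|^{-\zeta}Y(x/|x|)$ is
$$
(-i)^j2^{3/2-\zeta}\,\frac{\Gamma((j+3-\zeta)/2)}{\Gamma((j+\zeta)/2)}\,
|\xi|^{\zeta-3}\,Y(\xi/|\xi|).
$$
With $\zeta=2+i\tau$, Parseval's identity yields
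$F^\flat_j=\gamma_j(\tau)F_j^\sharp$, where
\begin{equation}\label{A.q}
\begin{gathered}
|\gamma_j(\tau)|=\frac1{\sqrt2}
\Big|\frac{\Gamma((j+1+i\tau)/2)}{\Gamma((j+2+i\tau)/2)}\Big|,\\
q_j:=\frac{|\gamma_j|}{|\gamma_{j+2}|}=\frac{|j+2+i\tau|}{|j+1+i\tau|}
\in\Big[1,\frac{j+2}{j+1}\Big].
\end{gathered}
\end{equation}

Take $F:=-\Delta Z$. Then $(\LL Z)^\sharp=(1+\ell\,\mm)F^\sharp$, where $\mm$ now
stands for the multiplication by $\mm(\theta)$ in $\mathcal H$. Since
$\mm(\theta)$ is quadratic in $\theta$, this self-adjoint operator couples the
degree $j$ only to the degrees $j$ and $j\pm2$. Define $g=g(\tau)$ by
$g_j:=|\gamma_j|F^\sharp_j$. Then
$$
\|F^\flat\|^2=\|g\|^2,\qquad
\operatorname{Re}\langle(\LL Z)^\flat,F^\flat\rangle=\|g\|^2+\ell\,\mathcal B(g),
$$
where
$$
\mathcal B(g):=\langle\mm g,g\rangle+2\sum_{j\ge0}\eb_j\operatorname{Re}
\langle\mm g_j,g_{j+2}\rangle,\qquad\eb_j:=\frac{q_j+q_j^{-1}}2-1.
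$$
By \eqref{A.q},
\begin{equation}\label{A.eps}
0\le\eb_j\le\frac1{2(j+1)(j+2)}.
\end{equation}
In view of \eqref{A.pl}, it suffices to find $\delta>0$, independent of $\tau$,
such that
\begin{equation}\label{A.goal}
\Big(-\frac1{14}+\delta\Big)\|g\|^2\le\mathcal B(g)\le
\Big(\frac57-\delta\Big)\|g\|^2,\qquad g\in\mathcal H .
\end{equation}

{\it Step 2. An invariant subspace.} The rotation group acts irreducibly on
$S_0$. Hence, by Schur's lemma and \eqref{1.eig}, for every real polynomial $p$
and all constant $A,B\in S_0$,
\begin{equation}\label{A.nu}
\langle p(\mm)A,B\rangle=A:B\int p\,d\nu,\qquad
\nu:=\tfrac25\delta_0+\tfrac25\delta_{1/2}+\tfrac15\delta_{2/3}.
\end{equation}
Let $p_0=1$, $p_1$ and $p_2$ be the orthonormal polynomials of $\nu$, and let
$\mathcal V\subset\mathcal H$ be the span of the functions $p_i(\mm)A$,
$A\in S_0$, $i=0,1,2$. This space is invariant under $\mm$ and contains the
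constants.

We claim that $p_i(\mm)A$ has pure degree $2i$. It is an even polynomial in
$\theta$ of degree at most $2i$, with zero mean for $i=1,2$. This settles the
case $i=1$. The map $A\mapsto(p_2(\mm)A)_2$ commutes with rotations and takes
values in a copy of $S_0\otimes S_0$. By the Clebsch--Gordan rule, this product
contains $S_0$ exactly once. The map is thus a multiple of $A\mapsto p_1(\mm)A$,
and it vanishes by \eqref{A.nu}. The claim follows. Consequently, the
projections $g\mapsto g_j$ also preserve $\mathcal V$, and we may prove
\eqref{A.goal} on $\mathcal V^\perp$ and on $\mathcal V$ separately.

{\it Step 3. The space $\mathcal V^\perp$.} Here, $g_0=0$. By \eqref{1.eig},
$0\le\mm\le\frac23$, so that
$$
2|\langle\mm g_j,g_{j+2}\rangle|=2|\langle(\mm-\tfrac13)g_j,g_{j+2}\rangle|
\le\tfrac13(\|g_j\|^2+\|g_{j+2}\|^2).
$$
By \eqref{A.eps},
$$
|\mathcal B(g)-\langle\mm g,g\rangle|\le
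\frac13\Big(\frac1{12}+\frac1{40}\Big)\|g\|^2=\frac{13}{360}\|g\|^2.
$$
Since $\frac{13}{360}$ is smaller than both $\frac1{14}$ and
$\frac57-\frac23=\frac1{21}$, we obtain \eqref{A.goal}.

{\it Step 4. The space $\mathcal V$.} We identify $\mathcal V$ with
$\mathbb C^3\otimes S_0$ by means of the $p_i$. Then $\mm$ acts as the Jacobi
matrix of $\nu$, that is, as a symmetric tridiagonal matrix with diagonal
$a_0,a_1,a_2$, off-diagonal entries $b_0,b_1$ and eigenvalues
$0,\frac12,\frac23$. The measure $\nu$ has mean $\frac13$, variance $\frac7{90}$
and third central moment $-\frac1{180}$. These numbers equal $a_0$, $b_0^2$ and
$b_0^2(a_1-a_0)$, respectively. The trace $\frac76$ and the determinant $0$ give
the two remaining entries, and we find
$$
a_0=\frac13,\quad a_1=\frac{11}{42},\quad a_2=\frac47,\qquad
b_0^2=\frac7{90},\quad b_1^2=\frac4{245}.
$$
The matrix $T$ of the form $\mathcal B$ has the same diagonal. Its off-diagonal
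entries are $\tilde b_0=(1+\eb_0)b_0$ and $\tilde b_1=(1+\eb_2)b_1$, and
\eqref{A.eps} gives
$$
\tilde b_0^2\le\frac{25}{16}\cdot\frac7{90}=\frac{35}{288},\qquad
\tilde b_1^2\le\frac{625}{576}\cdot\frac4{245}=\frac{125}{7056}.
$$
A symmetric tridiagonal matrix with off-diagonal entries $\pm\tilde b_i$ and
positive diagonal $d_0,d_1,d_2$ is positive definite if
$\tilde b_0^2/d_0+\tilde b_1^2/d_2<d_1$. The diagonal of $T+\frac1{14}$ is
$(\frac{17}{42},\frac13,\frac9{14})$, and that of $\frac57-T$ is
$(\frac8{21},\frac{19}{42},\frac17)$. The two conditions follow from
$$
\frac{245}{816}+\frac{125}{4536}<0.328<\frac13,\qquad
\frac{245}{768}+\frac{125}{1008}<0.444<\frac{19}{42}.
$$
As $(\eb_0,\eb_2)$ ranges over a compact set, both matrices are positive definite
uniformly in $\tau$. This proves \eqref{A.goal} and the theorem.
\end{proof}

We finally show that Theorem \ref{Th.main} does not extend to all strongly
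elliptic systems in three dimensions, even if they are symmetric and isotropic
and have constant coefficients. The use of equivariant homogeneous maps for such
a purpose is due to Ne\v cas; see \cite{SY} and the references therein.

\begin{example}\label{Ex}
Let $\mathbb E$ be the 15-dimensional space of homogeneous quartic polynomials
$u(p)$ on $\R^3$, with the scalar product of $L^2(S^2)$. In this example, $dp$ is
the normalized measure. We write $u=u_0+u_2+u_4$ for the decomposition into
spherical harmonics. On the open convex cone $\mathcal C$ of all $u$ which are
positive on $S^2$, we set
$$
\Psi(u):=\ln\int_{S^2}\frac{dp}{u(p)}.
$$
This function is smooth, and it is convex by H\"older's inequality. It blows up
on $\partial\mathcal C$, since a nonnegative quartic is $O(|p-p_0|^2)$ near a zero
$p_0$.

Let $P_j$ be the Legendre polynomials and $Z_j(\theta)(p):=P_j(\theta\cdot p)$, so
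that $|Z_j(\theta)|^2=(2j+1)^{-1}$. All sums below are over $j=0,2,4$. For
$\eb>0$, we set
\begin{gather*}
g(s):=\eb+(1-s^2)^2=\sum_jg_jP_j(s),\qquad
(g_0,g_2,g_4)=\Big(\frac8{15}+\eb,-\frac{16}{21},\frac8{35}\Big),\\
U(x):=|x|\sum_jg_jZ_j(x/|x|).
\end{gather*}
Then $U\in H^2_{loc}$, $U(x)\in\mathcal C$ for $x\ne0$, and
$U(0)\in\partial\mathcal C$. We have
$$
-D\Psi(U)=\frac1{|x|}\sum_j(2j+1)\pi_jZ_j(x/|x|),\qquad
\pi_j:=\frac{\int_{-1}^1P_j\,g^{-2}\,ds}{\int_{-1}^1g^{-1}\,ds}.
$$
Since $-\Delta(|x|Z_j)=(j(j+1)-2)|x|^{-1}Z_j$, it follows that
\begin{equation}\label{A.ex}
-\sum_j\mu_j\Delta U_j+D\Psi(U)=0,\qquad
\mu_j:=\frac{(2j+1)\pi_j}{(j(j+1)-2)g_j}.
\end{equation}
This system is not strongly elliptic, because $\mu_0<0$. We correct it by a term
which vanishes on $U$.

For a homogeneous harmonic polynomial $Y$ of degree $j$, we have
$$
Y(\nabla)|x|^m=m(m-2)\cdots(m-2j+2)|x|^{m-2j}Y(x).
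$$
Hence, $Y(\nabla)\Delta^{(4-j)/2}|x|^5=c_j|x|Y(x/|x|)$, where
$(c_0,c_2,c_4)=(360,90,-15)$. The formula
$$
\mathcal T(\xi^{\otimes4}):=|\xi|^4\sum_j\frac{g_j}{c_j}Z_j(\xi/|\xi|)
$$
defines a linear map from the symmetric 4-tensors to $\mathbb E$. It is an
isomorphism, since all three coefficients are nonzero, and
$U=\mathcal T(\nabla^4|x|^5)$. Let
$$
W(\nabla u):=\frac12\sum_j\mu_j|\nabla u_j|^2+M|\curl\mathcal T^{-1}u|^2,
$$
where the curl acts on the first index. As $\curl\mathcal T^{-1}U=0$, equation
\eqref{A.ex} shows that $U$ solves the Euler--Lagrange system of
$\int(W(\nabla u)+\Psi(u))\,dx$ for every $M$.

On a rank-one gradient $u\otimes\xi$, $|\xi|=1$, the curl term vanishes only if
$u$ is a multiple of $\mathcal T(\xi^{\otimes4})$. For this $u$, the first term
of $W$ equals
$$
\frac12\sum_j\frac{\pi_jg_j}{(j(j+1)-2)c_j^2}
=\frac{-\pi_0g_0+8\pi_2g_2+64\pi_4g_4}{4\cdot360^2}.
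$$
As $\eb\to0$, the weight $g^{-2}$ concentrates at $s=\pm1$, so that
$\pi_j/\pi_0\to1$. The last numerator, divided by $\pi_0>0$, then tends to
$-\frac8{15}-\frac{128}{21}+\frac{512}{35}=8$. We fix $\eb$ so small that it is
positive. By compactness, $W(u\otimes\xi)\ge c|u|^2|\xi|^2$ if $M$ is large.

By the Plancherel theorem, the energy is then strictly convex on $U+H^1_0(B_1)$.
Since $D\Psi(U)\in L^2(B_1)$, the map $U$ is its unique minimizer. Its boundary
values are smooth and lie in a compact subset of $\mathcal C$. Nevertheless, $U$
reaches $\partial\mathcal C$ at the origin and is not of class $C^1$ there. The
domain of $\Psi$ can be made bounded by adding a convex function of $|u|$ which
vanishes on $U(B_1)$ and blows up at a finite radius.
\end{example}

\end{document}
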